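# A short proof of Kifer's nonconventional strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer proved a strong law of large numbers for the averages $\frac1N\sum_{n\le N}F(X(q_1(n)),\dots,X(q_\ell(n)))$ of a mixing process, using mixingales and estimates of Kifer and Varadhan. We give a short, elementary proof that relies on no outside theorem. It also gives more: $F$ need only be continuous, any polynomial rate of strong mixing suffices, and so does any moment of order greater than the growth exponent of $F$.

## 1. The theorem

Let $X(0),X(1),\dots$ be integrable random vectors in $\mathbb R^d$, all with the same law $\mu$. Stationarity is not assumed. Let $\mathcal F_{k,l}$ be $\sigma$-algebras that increase with the interval $[k,l]$. For $p,q\in[1,\infty]$, the mixing and approximation coefficients are

$$
\varpi_{q,p}(r)=\sup\Big\{\big\|E[V\mid\mathcal F_{-\infty,k}]-EV\big\|_p:\ k\ge0,\ V\text{ is }\mathcal F_{k+r,\infty}\text{-measurable},\ \|V\|_q\le1\Big\},
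$$

$$
\beta_p(r)=\sup_{t\ge0}\big\|X(t)-E[X(t)\mid\mathcal F_{t-r,t+r}]\big\|_p .
$$

By monotonicity of $L^p$ norms, the smallest of these are $\varpi:=\varpi_{\infty,1}$ and $\beta:=\beta_1$. The former is four times the strong mixing coefficient.

Let $q_1,\dots,q_\ell$ be strictly increasing sequences of positive integers such that, for some $\varepsilon>0$,

$$
q_j(n)-q_{j-1}(n)\ge\varepsilon n\qquad(2\le j\le\ell,\ n\ge1).\tag{1}
$$

For a function $F$ of $x=(x_1,\dots,x_\ell)\in(\mathbb R^d)^\ell$, write

$$
A_NF=\frac1N\sum_{n=1}^NF\big(X(q_1(n)),\dots,X(q_\ell(n))\big),\qquad \bar F=\int F\,d\mu^{\otimes\ell}.
$$

We consider functions satisfying, for some $K,\iota>0$,

$$
|F(x)|\le K\Big(1+\sum_j|x_j|^\iota\Big).\tag{2}
$$

**Kifer's theorem** ([6, Theorem 2.2]). *Suppose that $F$ satisfies (2) and, for some $\kappa\in(0,1]$,*

$$
|F(x)-F(y)|\le K\Big(1+\sum_j|x_j|^\iota+\sum_j|y_j|^\iota\Big)\sum_j|x_j-y_j|^\kappa .
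$$

*Suppose there are $p,q\ge1$ and $\theta,m>0$ such that*

- *$\theta<\kappa-(\ell-1)d/p$ and $\frac12\ge\frac1p+\frac{\iota+2}m+\frac\theta q$;*
- *$\mu$ has finite moments of orders $m$ and $2q(\iota+2)$;*
- *$\varpi_{p,q}(r)+\beta_q(r)^\theta=O(r^{-1/2}/L_r)$, where $L_r$ is positive and eventually nondecreasing, $\sum_r(rL_r)^{-1}<\infty$, and $L_r-L_{r-1}=O(L_r/r)$.*

*Then $A_NF\to\bar F$ almost surely.*

We prove the following stronger statement.

**Theorem 1.** *Let $F$ be continuous and satisfy (2). Suppose that, for some $a>0$ and $u>\iota$,*

$$
\varpi(r)+\beta(r)=O(r^{-a}),\qquad\int|y|^u\,d\mu(y)<\infty .
$$

*Then $A_NF\to\bar F$ almost surely.*

Theorem 1 contains Kifer's theorem. Under his hypotheses $F$ is continuous, $L_r$ is bounded away from zero, and $\theta<1$. Hence $\varpi(r)\le\varpi_{p,q}(r)=O(r^{-1/2})$ and $\beta(r)\le\beta_q(r)=O(r^{-1/2})$, and we may take $a=1/2$ and $u=2(\iota+2)$. Both $\varpi_{p,q}$ and $\varpi_{q,p}$ occur in [6], and this deduction works with either order of the indices.

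### Previous work and what is new

Kifer's proof splits $F-\bar F$ into $\ell$ successively centred components. He shows that each gives a mixingale and applies McLeish's strong law [8], which rests on a maximal inequality. The mixingale estimates come from Kifer and Varadhan [7, Corollary 3.6]. These in turn rest on a weighted multidimensional Kolmogorov continuity theorem, proved there with the Garsia–Rodemich–Rumsey inequality. Kifer also indicates a variant by martingale approximation. We know of no other proof of the theorem in full generality.

Later strong laws treat related settings. Hafouta [5] considers polynomial arrays of times under $\phi$-mixing. Rühr and Shi [9] obtain almost sure convergence, with rates, for products of observables whose multiple correlations decay polynomially. They use a second moment bound and a dyadic decomposition.

What is new here is the reduction of the whole theorem, with its unbounded and non-product $F$, to one estimate for bounded products. The function $F$ never enters a mixing estimate. It is approximated deterministically, with an error dominated by a sum of weights that each depend on a single $x_j$. The estimate for products also controls these weights, because their normalised truncations are uniformly Lipschitz. This removes the decomposition of $F$, the mixingales, the continuity theorem and all maximal inequalities, and it yields the weaker hypotheses of Theorem 1.

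The individual devices are classical. Counting close pairs of times, as in Step 2 below, appears in [4] and [9]. Step 3 is the subsequence argument for nonnegative summands, as in Etemadi [3]. Approximating a kernel by sums of products is familiar from strong laws for $U$-statistics [1].

## 2. Proof of Theorem 1

We may assume $a\le1$. Call a function $\Phi$ *good* if $A_N\Phi\to\bar\Phi$ almost surely. Linear combinations of good functions are good.

By a *product* we mean a function $H(x)=h_1(x_1)\cdots h_\ell(x_\ell)$, where each $h_j:\mathbb R^d\to[0,1]$ is $L$-Lipschitz for some $L$. In Steps 1 and 2, the implied constants depend on the functions $h_j$ only through $L$.

### Step 1. Separated times are almost independent

*If $h_1,\dots,h_k:\mathbb R^d\to[0,1]$ are $L$-Lipschitz, $k\le2\ell$, and the times $t_1,\dots,t_k$ are pairwise at least $3r$ apart, then*

$$
E\prod_i h_i(X(t_i))=\prod_i\int h_i\,d\mu+O(r^{-a}).\tag{3}
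$$

Order the times increasingly and put $U_i=h_i\big(E[X(t_i)\mid\mathcal F_{t_i-r,t_i+r}]\big)$. Then $U_1\cdots U_{i-1}$ is $\mathcal F_{-\infty,t_{i-1}+r}$-measurable, $U_i$ is $\mathcal F_{t_{i-1}+2r,\infty}$-measurable, and both take values in $[0,1]$. Conditioning on the first of these $\sigma$-algebras gives

$$
\big|E(U_1\cdots U_i)-E(U_1\cdots U_{i-1})\,EU_i\big|\le\varpi(r).
$$

By induction, $|E\prod U_i-\prod EU_i|\le k\varpi(r)$. Since $E|U_i-h_i(X(t_i))|\le L\beta(r)$, replacing every $U_i$ by $h_i(X(t_i))$ changes each of the two terms by at most $kL\beta(r)$. This proves (3).

### Step 2. An estimate for products

*Every product $H$ satisfies*

$$
E|A_NH-\bar H|=O(N^{-a/4}).\tag{4}
$$

Let $W_n=\prod_jh_j(X(q_j(n)))$. Call a pair $(m,n)\in\{1,\dots,N\}^2$ *separated* if the $2\ell$ times $q_i(m),q_j(n)$ are pairwise at least $3r$ apart. For such a pair, (3) gives

$$
E(W_m-\bar H)(W_n-\bar H)=\big(E(W_mW_n)-\bar H^2\big)-\bar H(EW_m-\bar H)-\bar H(EW_n-\bar H)=O(r^{-a}).
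$$

By (1), any other pair has $\min(m,n)<3r/\varepsilon$, or has $|q_i(m)-q_j(n)|<3r$ for some $i,j$. There are at most $6rN/\varepsilon$ pairs of the first kind. Since each $q_i$ is injective, there are at most $6\ell^2rN$ of the second. For these pairs we use $|W_n-\bar H|\le1$. Averaging over all pairs,

$$
E(A_NH-\bar H)^2=O(r^{-a}+r/N).
$$

Take $r=\lceil\sqrt N\,\rceil$ and apply the Cauchy–Schwarz inequality.

### Step 3. From a rate to almost sure convergence

*If $\Phi\ge0$ and $E|A_N\Phi-\bar\Phi|=O(N^{-c})$ for some $c>0$, then $\Phi$ is good. In particular, products are good.*

Let $N_k=k^b$ with an integer $b>1/c$. Then $\sum_k|A_{N_k}\Phi-\bar\Phi|$ has finite expectation, so $A_{N_k}\Phi\to\bar\Phi$ almost surely. For $N_k\le N\le N_{k+1}$, positivity gives

$$
\frac{N_k}{N_{k+1}}A_{N_k}\Phi\le A_N\Phi\le\frac{N_{k+1}}{N_k}A_{N_{k+1}}\Phi .
$$

The claim follows because $N_{k+1}/N_k\to1$.

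### Step 4. A good weight

*Fix $s\in(\iota,u)$ and put $g(y)=(1+|y|)^s$. Then each function $G_j(x)=g(x_j)$ is good.*

For $M\ge1$, write $G_j=MH+R$, where

$$
H(x)=\min\big(g(x_j)/M,\,1\big),\qquad R(x)=\big(g(x_j)-M\big)^+.
$$

The radial derivative of $g$ lies between $0$ and $sg$, so $\min(g/M,1)$ is $s$-Lipschitz for every $M$. Thus $H$ is a product, its other factors being $1$, and (4) holds uniformly in $M$.

Put $\eta=u/s-1>0$. Since $R$ depends only on $x_j$, and each $X(t)$ has law $\mu$,

$$
EA_NR=\bar R\le M^{-\eta}\int g^{1+\eta}\,d\mu=O(M^{-\eta}).
$$

As $R\ge0$, it follows that

$$
E|A_NG_j-\bar G_j|\le M\,E|A_NH-\bar H|+2\bar R=O\big(MN^{-a/4}+M^{-\eta}\big).
$$

Take $M=N^{a/8}$ and apply Step 3.

### Step 5. Approximating $F$

The function $G=\sum_jG_j\ge1$ is good, and $F/G\to0$ at infinity by (2). Given $\delta>0$, we can therefore choose a continuous, compactly supported cutoff $\chi$ with $|F-\chi F|\le\delta G$.

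Next, interpolate $\chi F$ on a grid. For $k\ge1$ and $z\in\mathbb Z^{d\ell}$, define the tent function

$$
T_{k,z}(x)=\prod_{i=1}^{d\ell}\big(1-|kx^{(i)}-z^{(i)}|\big)^+,
$$

where superscripts denote scalar coordinates. Each $T_{k,z}$ is a product in our sense and vanishes unless $|x-z/k|_\infty<1/k$. Also $\sum_zT_{k,z}=1$. By uniform continuity, for large $k$ the finite sum

$$
Q=\sum_z(\chi F)(z/k)\,T_{k,z}
$$

is uniformly within $\delta$ of $\chi F$. Thus $Q$ is good and $|F-Q|\le2\delta G$. Consequently

$$
|A_NF-\bar F|\le|A_NQ-\bar Q|+2\delta\,(A_NG+\bar G).\tag{5}
$$

The right side tends to $4\delta\bar G$ almost surely. Letting $\delta\to0$ along a sequence proves Theorem 1, and with it Kifer's theorem. $\qquad\blacksquare$

## 3. Two complements

Neither result in this section is needed above. The first covers indicators of sets with null boundary, which arise in multiple recurrence.

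**Corollary 2.** *Under the mixing and moment hypotheses of Theorem 1, there is a single event of probability one on which $A_NF\to\bar F$ for every Borel function $F$ that satisfies (2) for some $K$ and is continuous $\mu^{\otimes\ell}$-almost everywhere.*

*Proof.* Take the event on which $A_N\Phi\to\bar\Phi$ for $\Phi=G$ and for the countably many $\Phi=T_{k,z}$. On this event, Step 5 applies to all bounded continuous functions at once. So the empirical measures $A_N$ converge weakly to $\mu^{\otimes\ell}$.

Weak convergence implies convergence of the integrals of every bounded Borel function that is almost everywhere continuous for the limit measure [2, §2]. Hence $A_N(\chi F)\to\overline{\chi F}$, with $\chi$ chosen as in Step 5. Now use (5) with $\chi F$ in place of $Q$. $\qquad\blacksquare$

The second shows that the gaps in (1) may grow arbitrarily slowly.

**Proposition 3.** *Theorem 1 and Corollary 2 hold for any injective sequences $q_1,\dots,q_\ell$ of nonnegative integers with $|q_i(n)-q_j(n)|\to\infty$ for $i\ne j$.*

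*Proof.* Each $G_j$ involves only one sequence. It is therefore good by Steps 2–4 with $\ell=1$, where only injectivity is used. Step 5 does not involve the times. It remains to show that every product $H$ is good.

By (3), $EW_n\to\bar H$, so $EA_NH\to\bar H$. To bound the variance we split the times into blocks, as in [4]. Suppose $|q_i(m)-q_j(n)|\ge3r$ for all $i,j$. List these $2\ell$ times in nondecreasing order and cut the list at every gap of length at least $3r$. Each resulting block $B$ contains only times belonging to $m$, or only times belonging to $n$.

Let $V_B$ be the product of the factors $h_j(X(t))$ of $W_mW_n$ whose times lie in $B$. Replacing each $X(t)$ by $E[X(t)\mid\mathcal F_{t-r,t+r}]$ gives an $\mathcal F_{\min B-r,\max B+r}$-measurable variable $U_B\in[0,1]$ with $E|U_B-V_B|\le\ell L\beta(r)$. The argument of Step 1 then gives

$$
E\prod_BV_B=\prod_BEV_B+O(r^{-a})
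$$

for any collection of these blocks. Applying this to the blocks of $m$, to those of $n$, and to all blocks yields $\operatorname{Cov}(W_m,W_n)=O(r^{-a})$.

At most $6\ell^2rN$ pairs in $\{1,\dots,N\}^2$ are excluded, so $r=\lceil\sqrt N\,\rceil$ gives $\operatorname{Var}(A_NH)=O(N^{-a/2})$. As in Step 3, $A_NH-EA_NH\to0$ almost surely along $N=k^b$ for an integer $b>4/a$. The sandwich inequality of Step 3 now shows that $H$ is good. $\qquad\blacksquare$
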